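# Estimation entropy beyond smooth invariant measures: lower bounds, exact formulas and the variational principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The estimation entropy of Liberzon and Mitra is the critical bit rate for tracking the state of a dynamical system with an error that decays at a prescribed exponential rate $\alpha$. Kawan bounded it from below by Lyapunov exponents for diffeomorphisms preserving a measure with bounded density. We prove a lower bound for every invariant measure, which contains his, and we complement it by upper bounds. For every $C^\infty$ diffeomorphism of a compact surface, the estimation entropy equals $\alpha+\max\{\alpha,h_{\rm top}\}$. For every $C^\infty$ flow on a compact three-manifold, it equals $2\alpha+\max\{\alpha,h_{\rm top}\}$. These systems, and Anosov diffeomorphisms in all dimensions, satisfy a variational principle. For general diffeomorphisms in dimension three or higher, we show that no local variational principle over ergodic measures exists.

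## 1. Introduction

When a sensor and an estimator communicate over a digital channel, the capacity of the channel limits the accuracy of the estimate. For a nonlinear deterministic system, the capacity needed to keep the error small is governed by the topological entropy [15]. Liberzon and Mitra [14] asked for more, namely an error decaying like $e^{-\alpha t}$. They described the critical rate by the *estimation entropy* $h_{\rm est}(\alpha,K)$, where $K$ is the set of initial states.

Kawan [12] connected this quantity with Thieullen's $\alpha$-entropy [21]. His main result [12, Thm. 4] concerns a $C^{1+\gamma}$ diffeomorphism of a compact $d$-manifold $M$ that preserves an absolutely continuous probability measure $\mu$ with bounded density. It states that
$$h_{\rm est}(\alpha,M)\ \ge\ \int\sum_{i=1}^d(\lambda_i+\alpha)^+\,d\mu, \tag{1}$$
where the $\lambda_i$ are the Lyapunov exponents. He pointed out that (1) is not tight in general and does not cover dissipative attractors. He also asked for a metric entropy $h_\mu(f;\alpha)$, related to the exponents, that satisfies a variational principle [12, Rem. 2].

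Later work has mostly concerned variants of the problem. Chen, Küpper and Xie [5] proved a variational principle for expansive homeomorphisms and small $\alpha$, with respect to a specially constructed hyperbolic metric. Their paper also describes a result of Zhong and Chen for a Bowen-type version of estimation entropy. Since $h_{\rm est}$ depends on the metric, this does not settle the Riemannian case. Bowen balls of radius $e^{-rn}$, with the same radius at all times up to $n$, lead to the neutralized entropies of Ben Ovadia and Rodriguez Hertz [2] and of Dong and Qiao [7]; see [6] for the associated variational problem. These are different quantities [5].

In this paper, we first extend (1) to arbitrary invariant measures. Instead of estimating the $\mu$-measure of small balls, we use $\mu$ to select many typical orbits and use Lebesgue measure to count the orbits near each of them. We then prove that every $C^\infty$ diffeomorphism satisfies
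$$h_{\rm est}(\alpha,M)\le(d-1)\alpha+\max\{\alpha,h_{\rm top}(f)\}.$$
The proof reduces the covering of $M$ to the covering of hypersurfaces, to which Yomdin's theory [23] applies. The two bounds meet for surface diffeomorphisms and three-dimensional flows. The lower bound is also optimal for Anosov diffeomorphisms in any dimension. Finally, we construct a three-dimensional diffeomorphism whose estimation entropy is produced by transient orbits. Thus Kawan's question has a positive answer in dimension two and, for local quantities attached to ergodic measures, a negative answer in every higher dimension.

Section 2 fixes the notation. The results are stated and proved in Section 3. Section 4 discusses examples, and Section 5 lists what remains open. Two quoted theorems and two technical lemmas are placed in the Appendix, Section 6.

## 2. Preliminaries

**Notation:** Logarithms are natural. We put $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$. Throughout, $M$ is a connected smooth Riemannian manifold without boundary, of dimension $d\ge2$, with distance $\operatorname{dist}$. A map is $C^{1+\gamma}$ if its derivative is locally Hölder continuous with exponent $\gamma\in(0,1]$. Invariant measures are Borel probability measures. The letters $C,c$ denote positive constants which may change from line to line and never depend on the time horizon $n$.

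For $f:M\to M$ and $\alpha\ge0$, let
$$\operatorname{dist}^\alpha_n(x,y)=\max_{0\le t\le n}e^{\alpha t}\operatorname{dist}(f^tx,f^ty),$$
and let $B^n_\alpha(x,\varepsilon)$ be the open ball in this metric. A set is *$(n,\varepsilon,\alpha)$-separated* if its points have mutual $\operatorname{dist}_n^\alpha$-distance at least $\varepsilon$. For compact $K\subset M$, let $s^*_{\rm est}(n,\varepsilon,\alpha,K)$ be the least number of balls $B^n_\alpha(x,\varepsilon)$, $x\in K$, that cover $K$. Then
$$h_{\rm est}(\alpha,K)=h_{\rm est}(\alpha,K;f)=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log s^*_{\rm est}(n,\varepsilon,\alpha,K).$$
Maximal cardinalities of separated subsets of $K$ give the same value [12, 14]. For a smooth flow on a compact manifold, the estimation entropy equals that of the time-one map [12, Prop. 5].

Let $f$ be a diffeomorphism and $\mu$ an invariant measure with compact support. We write $h_\mu(f)$ for its entropy and $\lambda_1\ge\dots\ge\lambda_d$ for its Lyapunov exponents. We use the following classical facts.

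- The variational principle [22]: for compact $M$, $h_{\rm top}(f)$ is the supremum of $h_\mu(f)$ over ergodic $\mu$.
- Ruelle's inequality [19]: $h_\mu(f)\le\int\sum_i\lambda_i^+\,d\mu$. By Pesin's formula [17], equality holds if $f$ is $C^{1+\gamma}$ and $\mu$ is absolutely continuous.
- The Brin–Katok formula [3]: for ergodic $\mu$ and almost every $x$,
$$\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}-\frac1n\log\mu(B^n_0(x,\varepsilon))=h_\mu(f).$$

If $M$ is compact, then
$$h_{\rm est}(\alpha,M)\ge d\alpha. \tag{2}$$
Indeed, $M$ contains at least $ce^{d\alpha n}$ points at mutual distance at least $\varepsilon e^{-\alpha n}$, and their preimages under $f^n$ are $(n,\varepsilon,\alpha)$-separated.

## 3. Results and proofs

We begin with the quantity that replaces the right-hand side of (1).

**Definition 1.** For an invariant measure $\mu$ with compact support, let
$$h_\mu(f;\alpha):=h_\mu(f)+\int\sum_{i=1}^d(\alpha-\lambda_i^-)^+\,d\mu .$$

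Note that $(\alpha-\lambda^-)^+=(\lambda+\alpha)^+-\lambda^+$. Each nonnegative exponent contributes $\alpha$.

**Theorem 1.** *Let $f$ be a $C^{1+\gamma}$ diffeomorphism of $M$, $\mu$ an invariant measure with compact support, and $K\subset M$ compact. Assume that $\mu(\operatorname{int}K)=1$, or that $\mu$ is ergodic and $\mu(\operatorname{int}K)>0$. Then*
$$h_{\rm est}(\alpha,K)\ge h_\mu(f;\alpha)\qquad\text{for all }\alpha\ge0 .$$

**Proof.** Both terms in Definition 1 are integrals over the ergodic decomposition, so we may assume that $\mu$ is ergodic. Put $\Lambda(\beta)=\sum_i(\lambda_i+\beta)^+$. We must show that $h_{\rm est}(\alpha,K)\ge h_\mu(f)+\Lambda(\alpha)-\Lambda(0)$. There are three steps.

*Step 1 (charts).* Fix $\delta>0$ and put $\kappa=\gamma\delta/4$. For $\beta\in\{0,\alpha\}$, let $\chi_\beta$ be the smallest exponent greater than $-\beta$, or any number greater than $-\beta$ if there is no such exponent. Put $a_\beta=e^{-\beta+\eta}$ and $b_\beta=e^{\chi_\beta-\eta}$, where $\eta>0$ is so small that
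$$a_\beta+2\eta<b_\beta-2\eta,\qquad d\big(\eta+|\log(1-2\eta/b_\beta)|\big)\le\delta,$$
$$a_0+2\eta\le e^\delta,\qquad b_0-2\eta\ge1 .$$
Let $L(x)$ and $A(x)$ be given by Theorem 8 for this $\eta$. Write $\mathbb R^d=U_\beta\oplus S_\beta$, where $U_\beta$ is the sum of the blocks with exponent greater than $-\beta$ and $S_\beta$ is the sum of the others.

By Theorem 8 and the Brin–Katok formula, there are $\varepsilon\in(0,1)$, $n_0$ and a compact set $G\subset\operatorname{int}K\cap\operatorname{supp}\mu$ of positive measure such that, for $x\in G$ and $n\ge n_0$,
$$\mu(B^n_0(x,3\varepsilon))\le e^{-n(h_\mu(f)-\delta)},\qquad \max_{0\le t\le n}\|L(f^tx)^{\pm1}\|\le e^{\kappa n}. \tag{3}$$

Fix $x\in G$ and a large $n$. All estimates below are uniform in $x$. Put $\Psi_t=\exp_{f^tx}\circ L(f^tx)$, $A_t=A(f^tx)$ and $\rho=e^{-\delta n}$. For $|v|\le2\rho$ and $t<n$, Hölder continuity gives
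$$\|D(\Psi_{t+1}^{-1}\circ f\circ\Psi_t)(v)-A_t\|\le Ce^{(2+\gamma)\kappa n}\rho^\gamma\le Ce^{-\gamma\delta n/4}.$$
The cut-off described in Section 6.2 therefore yields maps $F_t:\mathbb R^d\to\mathbb R^d$ with $\|DF_t-A_t\|\le\eta$ which agree with $\Psi_{t+1}^{-1}\circ f\circ\Psi_t$ on $\{|v|\le\rho\}$.

Lemma 10 applies to both splittings. It shows that $\Phi_\beta(v)=(\pi_{U_\beta}F^nv,\ \pi_{S_\beta}v)$ is a diffeomorphism of $\mathbb R^d$ with
$$\Big|\log|\det D\Phi_\beta|-n\sum_{\lambda_i>-\beta}\lambda_i\Big|\le\delta n. \tag{4}$$

*Step 2 (counting near one orbit).* Let $D=\Phi_0^{-1}\{|z|\le\frac12e^{-2\delta n}\}$. By (4),
$$\operatorname{Leb}(D)\ge c\,e^{-n(\Lambda(0)+(2d+1)\delta)}. \tag{5}$$
Lemma 10(i) with $v'=0$ gives $|F^tv|\le\rho$ for $v\in D$ and $0\le t\le n$. Hence $f^t\Psi_0v=\Psi_tF^tv$, and
$$\operatorname{dist}^0_n(\Psi_0v,x)\le e^{\kappa n}\rho\le e^{-\delta n/2}. \tag{6}$$

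Fix $v\in D$, and let $v'\in D$ satisfy $\operatorname{dist}_n^\alpha(\Psi_0v,\Psi_0v')<\varepsilon$. Then $|F^nv-F^nv'|\le2e^{(\kappa-\alpha)n}$ and $|v-v'|\le2$. So $\Phi_\alpha(v')$ lies in a product of two balls whose volume is at most $Ce^{n(d\delta-\alpha\dim U_\alpha)}$. By (4), the set of all such $v'$ has measure at most
$$Ce^{-n(\Lambda(\alpha)-(d+1)\delta)}.$$
Comparing with (5), a maximal $(n,\varepsilon,\alpha)$-separated subset $E_x$ of $\Psi_0(D)$ satisfies
$$\#E_x\ge c\,e^{n(\Lambda(\alpha)-\Lambda(0)-(3d+2)\delta)}.$$

*Step 3 (summing over orbits).* Let $E$ be a maximal $(n,3\varepsilon,0)$-separated subset of $G$. By (3), $\#E\ge\mu(G)e^{n(h_\mu(f)-\delta)}$. For large $n$, (6) shows that the sets $E_x$, $x\in E$, lie in $K$ and have mutual $\operatorname{dist}^0_n$-distance at least $\varepsilon$. Their union is therefore $(n,\varepsilon,\alpha)$-separated, and
$$h_{\rm est}(\alpha,K)\ge h_\mu(f)+\Lambda(\alpha)-\Lambda(0)-(3d+3)\delta .$$
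Let $\delta\to0$. ∎

**Remark 1.** If $\mu$ satisfies Pesin's formula, then $h_\mu(f;\alpha)$ is the right-hand side of (1). So (1) holds without any bound on the density, and also for singular measures satisfying Pesin's formula. The volume computation in Step 2 is a relative of Thieullen's [21]. The use of exponentially small balls to absorb the nonuniformity of the charts follows [2].

We turn to upper bounds. The next lemma shows that it suffices to cover a system of walls. The wall erected at time $s$ needs to be controlled only from time $s$ onwards.

**Lemma 2.** *Let $f$ be a homeomorphism of a compact $M$, and let $n\ge0$, $r>0$. For $0\le s\le n$, let $Z_s\subset M$ be a nonempty closed set which is the union of a finite family $\mathcal T_s$ of nonempty path-connected sets. Assume that*

*(a) every path in $M\setminus Z_s$ has diameter at most $re^{-\alpha s}$;*

*(b) $\operatorname{diam}f^{t-s}(T)\le re^{-\alpha t}$ for $T\in\mathcal T_s$ and $s\le t\le n$.*

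*Then $s^*_{\rm est}(n,(n+3)r,\alpha,M)\le\sum_{s=0}^n\#\mathcal T_s$.*

**Proof.** Put $W_s=f^{-s}(Z_s)$. For each $s$ and each $T\in\mathcal T_s$, mark one point of $f^{-s}(T)$. We show by induction on $s$ that every $y\in W_s$ is within $\operatorname{dist}^\alpha_n$-distance $(s+1)r$ of a marked point.

Choose $T\in\mathcal T_s$ with $y\in f^{-s}(T)$. This set is path-connected because $f$ is a homeomorphism. Follow a path in it from $y$ to its marked point, and stop at the first point $y'$ in the closed set $W_0\cup\dots\cup W_{s-1}$. If there is no such point, let $y'$ be the marked point.

For $t\ge s$, (b) gives $\operatorname{dist}(f^ty,f^ty')\le re^{-\alpha t}$. For $t<s$, the $f^t$-image of the path avoids $Z_t$ before $y'$ is reached. So (a) and continuity give the same estimate. Hence $\operatorname{dist}^\alpha_n(y,y')\le r$. The point $y'$ is marked or lies in some $W_{s'}$ with $s'<s$, which completes the induction.

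Now let $x\in M$ be arbitrary. Follow a path from $x$ to $W_0$ until it first meets $\bigcup_sW_s$, at a point $y$. By (a), $\operatorname{dist}^\alpha_n(x,y)\le r$. Thus $x$ is within distance $(n+2)r$ of a marked point. ∎

**Theorem 3.** *Let $f$ be a $C^\infty$ diffeomorphism of a compact $M$, and let $\alpha\ge0$. Put $H=(d-1)\alpha+\max\{\alpha,h_{\rm top}(f)\}$. For each $\delta>0$ there is $C$ such that*
$$s^*_{\rm est}(n,\varepsilon,\alpha,M)\le C\varepsilon^{-d}e^{n(H+\delta)}\qquad(n\ge0,\ 0<\varepsilon\le1). \tag{7}$$
*In particular, $h_{\rm est}(\alpha,M)\le H$, and $h_{\rm est}(\alpha,M)=d\alpha$ whenever $\alpha\ge h_{\rm top}(f)$.*

**Proof.** *Step 1 (walls).* Choose smooth embeddings $\iota_1,\dots,\iota_p:[0,1]^d\to M$ such that the images of $[\frac13,\frac23]^d$ cover $M$. For an integer $q\ge3$ and $\xi\in[0,1)$, let $Z(q,\xi)$ be the union of the $pdq$ slices
$$\iota_l\big(\{u:\ u_i=(j+\xi)/q\}\big),\qquad 1\le l\le p,\quad1\le i\le d,\quad0\le j<q.$$
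Every point outside $Z(q,\xi)$ lies in the image of an open cube of side $1/q$ whose boundary is mapped into $Z(q,\xi)$. So a path avoiding $Z(q,\xi)$ has diameter at most $c_0/q$, where $c_0$ depends only on the embeddings.

Put $r=\varepsilon/(n+3)$ and $q_s=\lceil c_0e^{\alpha s}/r\rceil+3$. Then $Z_s=Z(q_s,\xi)$ satisfies (a) of Lemma 2 for any $\xi$. It consists of at most $Ce^{\alpha s}/r$ slices.

*Step 2 (counting).* Take $\xi=0$. The natural parametrizations of the slices have uniformly bounded derivatives of each order. Apply Lemma 11 to them with $k=d-1$, $m=n-s$, $\rho=re^{-\alpha n}$ and $\delta/2$ in place of $\delta$. This gives families $\mathcal T_s$ satisfying (b), with
$$\#\mathcal T_s\le Cr^{-d}\,e^{\alpha s}\,e^{(d-1)\alpha n}\,e^{(n-s)(h_{\rm top}(f)+\delta/2)}\le Cr^{-d}e^{n(H+\delta/2)}.$$
By Lemma 2,
$$s^*_{\rm est}(n,\varepsilon,\alpha,M)\le C(n+3)^{d+1}\varepsilon^{-d}e^{n(H+\delta/2)},$$
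which implies (7). The last assertion follows from (2). ∎

In low dimensions, Theorems 1 and 3 determine the estimation entropy.

**Theorem 4.** *Let $f$ be a $C^\infty$ diffeomorphism of a compact surface $M$, or the time-one map of a $C^\infty$ flow on a compact three-manifold $M$. Then, for all $\alpha\ge0$,*
$$h_{\rm est}(\alpha,M)=(d-1)\alpha+\max\{\alpha,h_{\rm top}(f)\}=\max\Big\{d\alpha,\ \sup_\mu h_\mu(f;\alpha)\Big\},$$
*where $\mu$ ranges over the invariant measures, or equivalently over the ergodic ones.*

**Proof.** By Theorem 1, (2) and Theorem 3, the third expression is at most the first, and the first is at most the second. It remains to show that the second is at most the third. This is clear if $h_{\rm top}(f)=0$.

Otherwise, let $\mu$ be ergodic with $h_\mu(f)>0$. By Ruelle's inequality, $\lambda_1>0$. In the flow case, the zeros of the generating vector field $X$ are fixed by $f$, so $X\ne0$ almost everywhere. Since $Df^nX(x)=X(f^nx)$, Poincaré recurrence shows that the exponent in the direction of $X$ is zero.

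In both cases at least $d-1$ exponents are nonnegative, so $h_\mu(f;\alpha)\ge h_\mu(f)+(d-1)\alpha$. Now let $h_\mu(f)\to h_{\rm top}(f)$. ∎

**Remark 2.** The term $d\alpha$ cannot be dropped from the third expression. Let $V$ be a Morse function on $S^2$ with two minima, one maximum, and one saddle at level $0$. Add $V\nabla V$ to its Hamiltonian vector field. Along the resulting flow, $\dot V=V|\nabla V|^2$. The ergodic measures of the time-one map are the Dirac masses at three hyperbolic sinks and one saddle. Each has a negative exponent, so $\sup_\mu h_\mu(f;\alpha)<2\alpha$ for $\alpha>0$.

On surfaces the walls are curves, and their lengths can be used in place of Yomdin's theory. Put
$$v(f)=\limsup_{n\to\infty}\frac1n\log\int_M\|Df^n_x\|\,dx .$$

**Proposition 5.** *Every $C^1$ diffeomorphism of a compact surface satisfies $h_{\rm est}(\alpha,M)\le\alpha+\max\{\alpha,v(f)\}$.*

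**Proof.** Keep $r$ and $q_s$ from the proof of Theorem 3. For a slice $\sigma:[0,1]\to M$ of $Z(q_s,\xi)$, put
$$\ell(\sigma)=\sum_{t=s}^ne^{\alpha t}\operatorname{length}(f^{t-s}\circ\sigma).$$
The slice can be cut into at most $1+\ell(\sigma)/r$ arcs with $\ell\le r$, and these arcs satisfy (b). By Fubini's theorem,
$$\int_0^1\sum_\sigma\ell(\sigma)\,d\xi\le Cq_s\sum_{t=s}^ne^{\alpha t}\int_M\|Df^{t-s}_x\|\,dx .$$
For each $s$, choose $\xi$ for which the integrand does not exceed its mean. Then, for any $\delta>0$,
$$\#\mathcal T_s\le C(n+1)r^{-2}e^{n(\alpha+\max\{\alpha,v(f)\}+\delta)}.$$
Lemma 2 gives the claim. ∎

**Remark 3.** For $\alpha=0$, this is an inequality of the type proved by Przytycki [18] using Pesin theory. Zang's preprint [24] shows that $v(f)\le\max\{h_{\rm top}(f),R/k\}$ for $C^k$ surface diffeomorphisms with $k>1$, where $R=\lim\frac1n\log\max_x\|Df^n_x\|$. The lower bound in Theorem 4 needs only $C^{1+\gamma}$ regularity. Hence, by Zang's result, Theorem 4 extends to $C^k$ surface diffeomorphisms whenever $\max\{\alpha,h_{\rm top}(f)\}\ge R/k$.

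Under uniform hyperbolicity, Theorem 1 is optimal in every dimension. The proof uses the covering by singular values of Douady and Oesterlé [8], followed by a standard argument for subadditive pressure, cf. [1].

**Theorem 6.** *If $f$ is a $C^{1+\gamma}$ Anosov diffeomorphism of a compact $M$, then $h_{\rm est}(\alpha,M)=\max_\mu h_\mu(f;\alpha)$ for all $\alpha\ge0$.*

**Proof.** By Theorem 1, it suffices to find $\mu$ with $h_{\rm est}(\alpha,M)\le h_\mu(f;\alpha)$. Choose a continuous inner product for which $E^u\perp E^s$, $\|Df|_{E^s}\|\le a<1$ and $\|Df^{-1}|_{E^u}\|^{-1}\ge b>1$. Let $u=\dim E^u$. With $\sigma_i$ denoting singular values, put
$$\varphi_N(x)=\sum_i\big(\alpha N+\log\sigma_i(Df^N_x|_{E^s})\big)^+=\log\max_{k\ge0}e^{k\alpha N}\big\|\textstyle\bigwedge^k(Df^N_x|_{E^s})\big\|.$$
This is a subadditive sequence of continuous functions.

*Step 1 (covering a Bowen ball).* Fix $N$ and let $n=jN$. Along the orbit of $x$, use exponential charts composed with linear isometries that take a fixed splitting $U\oplus S$ to $E^u\oplus E^s$. Given a small $\eta$, there is $\varepsilon>0$, independent of $x$ and $n$, with the following property. After a cut-off, the dynamics on $B^n_0(x,\varepsilon)$ is represented by maps $F_t$ as in Lemma 10, and the orbits concerned stay in the unit ball. We take $\eta$ so small that $a+2\eta<1<b-2\eta$ and
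$$|\Delta_{t+N}-A_{t+N-1}\cdots A_t\Delta_t|\le\tfrac12e^{-\alpha N}|\Delta_t| \tag{8}$$
for every difference of orbits $\Delta_t=F^tv-F^tv'$.

Let $0<\rho\le1$. Split $B_0^n(x,\varepsilon)$ into at most $C\rho^{-d}e^{u\alpha n}$ sets on which $|\pi_U\Delta_n|\le\rho e^{-\alpha n}$ and $|\pi_S\Delta_0|\le\rho$.

Suppose that on a subset of one of these sets we have $|\pi_S\Delta_t|\le\rho e^{-\alpha t}$ at time $t=iN$. Lemma 10(i), applied from time $t$ onwards, gives $|\Delta_t|\le2\rho e^{-\alpha t}$ there. Put $\rho'=\rho e^{-\alpha(t+N)}$. If $i<j$, then by (8) the $S$-projection of the subset at time $t+N$ lies in the $\rho'$-neighbourhood of an ellipsoid with semi-axes $\rho'e^{\alpha N}\sigma_l(Df^N_{f^tx}|_{E^s})$. So the subset splits into at most $C_de^{\varphi_N(f^tx)}$ parts on which $|\pi_S\Delta_{t+N}|\le\rho'$. Here $C_d$ depends only on $d$.

By induction, $B^n_0(x,\varepsilon)$ is covered by at most
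$$C\rho^{-d}e^{u\alpha n}\,C_d^{\,j}\exp\sum_{i<j}\varphi_N(f^{iN}x)$$
sets of $\operatorname{dist}^\alpha_n$-diameter at most $C_N\rho$, where $C_N$ is independent of $n$ and $\rho$.

Now sum over a maximal $(n,\varepsilon,0)$-separated set. Such a set is also separated for $f^N$ up to time $j$, at a scale independent of $n$. With $P$ denoting topological pressure, we obtain
$$h_{\rm est}(\alpha,M)\le u\alpha+\tfrac1N\big(P(f^N,\varphi_N)+\log C_d\big). \tag{9}$$

*Step 2 (passing to a measure).* By the variational principle for pressure [22], there is an $f^N$-invariant measure $\nu_N$ with
$$h_{\nu_N}(f^N)+\int\varphi_N\,d\nu_N\ge P(f^N,\varphi_N)-1.$$
The measure $\mu_N=\frac1N\sum_{i<N}f^i_*\nu_N$ is $f$-invariant, and $h_{\nu_N}(f^N)=Nh_{\mu_N}(f)$. For fixed $l$, subadditivity gives $\varphi_N\le\frac1l\sum_{i<N}\varphi_l\circ f^i+O(1)$ as $N\to\infty$. Thus (9) yields
$$h_{\rm est}(\alpha,M)\le u\alpha+h_{\mu_N}(f)+\tfrac1l\int\varphi_l\,d\mu_N+O(1/N).$$
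Let $\mu$ be a weak limit point of $(\mu_N)$. Entropy is upper semicontinuous because $f$ is expansive, so the inequality holds for $\mu$ without the error term. As $l\to\infty$, $\frac1l\int\varphi_l\,d\mu$ tends to $\int\sum_{\lambda_i<0}(\lambda_i+\alpha)^+d\mu$. The right-hand side then becomes $h_\mu(f;\alpha)$. ∎

Finally, we show that the variational principle fails in higher dimensions, and that a different local definition of metric entropy cannot restore it.

**Theorem 7.** *Let $d\ge3$ and $0<\alpha<\log2$. There are $C^\infty$ diffeomorphisms $f,f_0,f_1$ of $M=S^2\times\mathbb T^{d-2}$ such that*

*(i) for every ergodic measure $\mu$ of $f$, the map $f$ agrees with $f_0$ or with $f_1$ on a neighbourhood of $\operatorname{supp}\mu$;*

*(ii) $h_{\rm est}(\alpha,M;f)>\max\{h_{\rm est}(\alpha,M;f_0),\,h_{\rm est}(\alpha,M;f_1)\}$.*

*Consequently, no quantity $H(\mu,f)$ that depends only on $\mu$ and on the germ of $f$ along $\operatorname{supp}\mu$ satisfies $h_{\rm est}(\alpha,M;f)=\sup_{\mu\text{ ergodic}}H(\mu,f)$ for all $C^\infty$ diffeomorphisms of $M$.*

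**Proof.** If such a formula held for $f_0$ and $f_1$, then (i) and (ii) would contradict it for $f$. Taking the product with the identity of $\mathbb T^{d-3}$ preserves (i) and adds $(d-3)\alpha$ to each estimation entropy. So we may assume $d=3$.

*Step 1 (construction).* Let $g$ be Smale's horseshoe diffeomorphism of $S^2$ [20]. It is isotopic to the identity, and $h_{\rm top}(g)=\log2$. It maps two disjoint closed vertical strips $Q_0,Q_1$ of a square $Q$ affinely onto horizontal strips, preserving the horizontal direction. A third closed vertical strip $Q_*$ lies in the basin $W$ of a sink $q$.

We choose the model so that $g$ agrees with a north–south Möbius map $g_1$ on an open neighbourhood $V$ of $q$, with $g(V)\subset V$ and $\overline V\subset W$. Let $\chi:S^2\to[0,1]$ be smooth, compactly supported in $W$, and equal to $1$ on $V$.

Write the circle as $\mathbb R\cup\{\infty\}$. Choose a smooth family of diffeomorphisms $g_y$ of $S^2$ with $g_y=g$ for $|y|\le2$ and $g_y=\mathrm{id}$ for $|y|\ge3$.

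For an integer $k\ge1$, put $c_k=2^{-k-2}$. Choose a circle diffeomorphism $\psi$ with $\psi(y)=y$ for $|y|\ge1$, $\psi(y)\ge y$ on $[0,1]$, and $\psi(y)=2^{k+1}y$ on $[0,c_k]$. Let $\psi_w(y)=y+\chi(w)(\psi(y)-y)$ for $|y|\le1$, and $\psi_w(y)=y$ otherwise. Define
$$f_0(w,y)=(g_y(w),\,y/2),\qquad f(w,y)=f_0(w,\psi_w(y)),\qquad f_1(w,y)=(g_1(w),\,\psi(y)/2).$$
For $|y|\le1$ we have $f(w,y)=(g(w),\psi_w(y)/2)$.

Every $f$-orbit with $y\ne\infty$ enters $\{|y|\le\frac12\}$ and stays there. So an ergodic measure is supported either in $\{y=\infty\}$, near which $f=f_0$, or in $\{|y|\le\frac12\}$. In the second case it projects to an ergodic measure of $g$. If this projection is $\delta_q$, then $f=f_1$ near the support. Otherwise the projection gives no mass to the open set $W$, and $f=f_0$ near the support. This proves (i).

*Step 2 (upper bounds for $f_0$ and $f_1$).* Since $h_{\rm top}(f_1)=0$, Theorem 3 gives $h_{\rm est}(\alpha,M;f_1)=3\alpha$.

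For $f_0$, write $(w_t,y_t)$ for an orbit. Let $M_s$ be the set of points for which $s$ is the first time in $\{0,\dots,n\}$ with $|y_s|\le2$, taking $s=n$ if there is no such time.

On $M_s$ we have $|y_t|>4$ for $t\le s-2$. In that region, $f_0^{-1}$ fixes $w$ and halves the coordinate $1/y$. Hence the distance between two orbits from $M_s$ at any time $t\le s$ is at most $C$ times their distance at time $s$. From time $s$ to time $n$, $f_0$ acts as the product of $g$ and $y\mapsto y/2$, and $\frac12<e^{-\alpha}$.

Put $r=\varepsilon e^{-\alpha s}$. Cover $f_0^s(M_s)$ by products of a ball $B^{n-s}_\alpha(w,r)$ for $g$ and an arc of length $r$. By the preceding paragraph, this splits $M_s$ into sets of $\operatorname{dist}^\alpha_n$-diameter at most $C\varepsilon$. By (7), applied to $g$, the number of sets is at most
$$C\varepsilon^{-3}e^{3\alpha s}e^{(n-s)(\alpha+\log2+\delta)}.$$
Summing over $s$ gives $h_{\rm est}(\alpha,M;f_0)\le\max\{3\alpha,\ \alpha+\log2\}$.

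*Step 3 (lower bound for $f$).* Fix a horizontal segment crossing $Q$. For each itinerary of length $s$ through $Q_0$ and $Q_1$, it contains a subsegment which $g^s$ maps onto a horizontal segment crossing $Q$. In each subsegment, choose $\lceil e^{\alpha s}\rceil$ points whose $g^s$-images are equally spaced in $Q_*$.

This gives at least $2^se^{\alpha s}$ points $w$. They are $(s,\varepsilon_0,\alpha)$-separated for $g$, with $\varepsilon_0$ independent of $s$. There is $s_0$, also independent of $s$, such that $g^tw\in V$ for all these points and all $t\ge s+s_0$.

The fibre maps $y\mapsto\psi_w(y)/2$ are increasing, fix $0$, and map $[0,1]$ into itself. On $[0,1]$ they are at least $y/2$, and over $V$ they are at least $\min\{2^ky,c_k\}$. Put
$$n=s+s_0+\lceil(s+s_0)/k\rceil.$$
Then $f^n(\{w\}\times[0,1])\supset\{g^nw\}\times[0,c_k]$ for each chosen $w$.

Over each $w$, choose $\lceil e^{\alpha n}\rceil$ points whose $f^n$-images are equally spaced in this interval. We obtain an $(n,\varepsilon_1,\alpha)$-separated set of at least $2^se^{\alpha s}e^{\alpha n}$ points, with $\varepsilon_1$ independent of $s$. Since $s/n\to k/(k+1)$,
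$$h_{\rm est}(\alpha,M;f)\ge\alpha+\frac k{k+1}(\alpha+\log2).$$
As $k\to\infty$, the right-hand side tends to $2\alpha+\log2$, which exceeds $\max\{3\alpha,\alpha+\log2\}$. So (ii) holds for large $k$. ∎

**Remark 4.** Theorem 1 applied to $f_0$ and $f_1$ shows that this $f$ satisfies $h_{\rm est}(\alpha,M)>\max\{d\alpha,\sup_\mu h_\mu(f;\alpha)\}$. The excess comes from orbits that first follow the horseshoe and then pass near a saddle, which undoes the contraction accumulated in the fibre. No ergodic measure sees both phases.

## 4. Examples and discussion of practicality

**Example 1.** Let $f$ be an area-preserving $C^\infty$ Anosov diffeomorphism of $\mathbb T^2$ homotopic to the cat map. Its topological entropy is $h=\log\frac{3+\sqrt5}2$, so Theorem 4 gives
$$h_{\rm est}(\alpha,\mathbb T^2)=\alpha+\max\{\alpha,h\}.$$
The bound (1) equals $\alpha+\max\{\alpha,\lambda\}$, where $\lambda$ is the positive exponent of area. Unless $f$ is $C^1$-conjugate to a linear map, $\lambda<h$ [11, Cor. 20.4.5]. In that case (1) is strictly below the true value for every $\alpha<h$. The formula found in [12] for the linear map thus persists under all these nonlinear deformations.

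**Example 2.** For the standard map $f_a(x,y)=(x+a\sin y,\ y+x+a\sin y)$ on the torus, evaluating (1) requires the Lyapunov exponents of area, which is a notoriously hard problem. Theorem 4 avoids it. For every parameter $a$,
$$h_{\rm est}(\alpha,\mathbb T^2)=\alpha+\max\{\alpha,h_{\rm top}(f_a)\}.$$
Any upper or lower bound for the topological entropy, for instance one obtained from Kozlovski's integral formula [13], therefore bounds the critical bit rate for all $\alpha$ at once.

**Example 3.** The Hénon map $f(x,y)=(1-ax^2+y,\ bx)$ with $0<|b|<1$ contracts area. It has no compactly supported absolutely continuous invariant measure, so (1) says nothing about it. Let $K$ be a compact neighbourhood of a compact invariant set $\Omega$ with $h_{\rm top}(f|_\Omega)>0$. An ergodic measure on $\Omega$ with positive entropy has exponents $\lambda>0$ and $\log|b|-\lambda$. Theorem 1 gives
$$h_{\rm est}(\alpha,K)\ge h_\mu(f)+\alpha+(\alpha+\log|b|-\lambda)^+,$$
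and hence $h_{\rm est}(\alpha,K)\ge h_{\rm top}(f|_\Omega)+\alpha$. For a three-dimensional flow such as the Lorenz system, the corresponding bound is $h_{\rm top}(f|_\Omega)+2\alpha$.

The robustness of estimation entropy was raised as a question in [12, Sect. 5]. Topological entropy is continuous on the space of $C^\infty$ diffeomorphisms of a compact surface [16]. By Theorem 4, $h_{\rm est}(\alpha,M;f)$ is therefore jointly continuous in $(\alpha,f)$ on that space. It is also invariant under topological conjugacy within this class, although its definition uses the metric.

## 5. Concluding remarks

For smooth surface diffeomorphisms and three-dimensional flows, the cost of exponential convergence is now explicit. Each unit of $\alpha$ costs $d-1$ units of rate until $\alpha$ reaches the topological entropy, and $d$ units afterwards.

Several questions remain open. For general diffeomorphisms with $d\ge3$ and $\alpha<h_{\rm top}(f)$, we have only the two bounds. By Theorem 7, an exact formula must take account of transient orbits. We do not know whether the variational principle holds for generic diffeomorphisms, or whether Theorem 1 holds in the $C^1$ class. Our exact formulas concern $K=M$; for neighbourhoods of attractors we have proved only the lower bound. Finally, the spanning sets of Lemma 2 do not by themselves give an efficient coding scheme.

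## 6. Appendix

### 6.1. Two quoted theorems

The first is the Oseledets–Pesin reduction theorem [11, Thm. S.2.10], applied to the derivative cocycle.

**Theorem 8.** *Let $\mu$ be an ergodic measure with compact support for a $C^1$ diffeomorphism $f$. Let $\chi_1>\dots>\chi_p$ be its distinct exponents, with multiplicities $d_1,\dots,d_p$, and let $\eta>0$. On an invariant set of full measure there is a measurable family of linear isomorphisms $L(x):\mathbb R^d\to T_xM$ such that*

*(i) $\frac1n\log\|L(f^nx)^{\pm1}\|\to0$ as $n\to\infty$;*

*(ii) $A(x)=L(fx)^{-1}Df_xL(x)$ is block diagonal with respect to $\mathbb R^{d_1}\oplus\dots\oplus\mathbb R^{d_p}$, and all singular values of the $j$-th block lie in $[e^{\chi_j-\eta},e^{\chi_j+\eta}]$.*

The second is Yomdin's reparametrization lemma [23], in the form given by Gromov [9, §3]. A detailed proof of the algebraic lemma on which it rests is in [4]. We write $\|G\|_r=\max_{1\le i\le r}\sup\|D^iG\|$.

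**Theorem 9.** *For positive integers $k,D,r$ there is $C_0$ with the following property. For every $C^r$ map $G:[0,1]^k\to\mathbb R^D$ and every closed ball $B$ of radius $1$, the set $G^{-1}(B)$ is covered by the images of at most $C_0(1+\sup\|D^rG\|)^{k/r}$ maps $\theta:[0,1]^k\to[0,1]^k$ of class $C^r$ with $\|\theta\|_r\le1$ and $\|G\circ\theta\|_r\le1$.*

### 6.2. Perturbations of linear systems

We use the following cut-off. Let $\hat F$ be $C^1$ on $\{|v|\le2\rho\}$, with $\hat F(0)=0$ and $\|D\hat F-A\|\le\eta'$ for a linear map $A$. Let $\zeta$ be a fixed bump function, equal to $1$ on the unit ball and supported in the open ball of radius $2$. Then
$$F(v)=Av+\zeta(v/\rho)\big(\hat F(v)-Av\big)$$
is defined on $\mathbb R^d$, agrees with $\hat F$ on $\{|v|\le\rho\}$, and satisfies $\|DF-A\|\le C\eta'$, with $C$ depending only on $\zeta$.

The next lemma is a version of the cone argument in the Hadamard–Perron theorem, cf. [11, Sect. 6.2]. Let $\mathbb R^d=U\oplus S$ be an orthogonal splitting, where one summand may be trivial. Put $u=\dim U$ and $|v|_*=\max\{|\pi_Uv|,|\pi_Sv|\}$, so that $|v|_*\le|v|\le2|v|_*$.

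**Lemma 10.** *For $0\le t<n$, let $A_t=A_t^U\oplus A_t^S$ be linear maps with $|A_t^Sv|\le a|v|$ on $S$ and $|A_t^Uv|\ge b|v|$ on $U$. Let $F_t:\mathbb R^d\to\mathbb R^d$ be $C^1$ with $\|DF_t-A_t\|\le\eta$, where $a>0$ and $a+2\eta<b-2\eta$. Put $F^t=F_{t-1}\circ\dots\circ F_0$.*

*(i) For all $v,v'$ and $0\le t\le n$, the differences $\Delta_t=F^tv-F^tv'$ satisfy*
$$|\Delta_t|_*\le\max\big\{(a+2\eta)^t|\pi_S\Delta_0|,\ (b-2\eta)^{t-n}|\pi_U\Delta_n|\big\}.$$

*(ii) The map $\Phi(v)=(\pi_UF^nv,\pi_Sv)$ is a diffeomorphism of $\mathbb R^d$, and*
$$(1-2\eta/b)^{un}\le\frac{|\det D\Phi|}{\prod_{t<n}|\det A_t^U|}\le(1+2\eta/b)^{un}.$$

**Proof.** We have $|\Delta_{t+1}-A_t\Delta_t|\le2\eta|\Delta_t|_*$. If $\Delta_t$ lies in the cone $\{|\pi_Sv|\le|\pi_Uv|\}$, then
$$|\pi_U\Delta_{t+1}|\ge(b-2\eta)|\pi_U\Delta_t|,\qquad|\pi_S\Delta_{t+1}|\le(a+2\eta)|\pi_U\Delta_t|.$$
So all later differences lie in the cone, and $|\Delta_t|_*\le(b-2\eta)^{t-n}|\pi_U\Delta_n|$.

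If $\Delta_t$ is not in the cone, then neither is any earlier difference. In that case $|\pi_S\Delta_{i+1}|\le(a+2\eta)|\pi_S\Delta_i|$ for $i<t$. This proves (i).

Taking $t=0$ in (i) gives $|v-v'|\le C'|\Phi v-\Phi v'|$ for some $C'>0$. Thus $\Phi$ is an injective local diffeomorphism with closed image, hence a diffeomorphism of $\mathbb R^d$.

Its Jacobian is $\det(\pi_UDF^n|_U)$. The cone argument, applied to derivatives, shows that $DF^t(v)U$ is the graph of a linear map $P_t:U\to S$ with $\|P_t\|\le1$. Therefore $\pi_UDF^n|_U=B_{n-1}\cdots B_0$, where $B_t=\pi_UDF_t(F^tv)(\mathrm{id}+P_t)$. Since $\|B_t-A_t^U\|\le2\eta$, we can write $B_t=A_t^U(\mathrm{id}+R_t)$ with $\|R_t\|\le2\eta/b$. This proves (ii). ∎

### 6.3. Cutting the walls

The last lemma is Yomdin's iteration argument [23, 9]. We give the proof because we need constants that are uniform over a family of maps.

**Lemma 11.** *Let $f$ be a $C^\infty$ map of a compact $M$. Let $\Sigma$ be a family of $C^\infty$ maps $[0,1]^k\to M$ whose derivatives of each order are uniformly bounded. For each $\delta>0$ there is $C$ such that, for all $\sigma\in\Sigma$, $m\ge0$ and $0<\rho\le1$, the image of $\sigma$ is a union of at most*
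$$C\rho^{-k}e^{m(h_{\rm top}(f)+\delta)}$$
*path-connected sets $T$ with $\operatorname{diam}f^t(T)\le\rho$ for $0\le t\le m$.*

**Proof.** Embed $M$ in some $\mathbb R^D$. The Euclidean distance on $M$ is Lipschitz equivalent to $\operatorname{dist}$, so we may use it instead. Extend $f$ to a compactly supported smooth map $\bar f$ of $\mathbb R^D$, with Lipschitz constant at most $L\ge1$. Choose $r$ with $(k/r)\log L<\delta/2$, and then $N$ with
$$C_1:=C_0(3L^N)^{k/r}\le e^{\delta N/2}.$$

Put $F=\bar f^N$. If $\tau:[0,1]^k\to M$ satisfies $\|\tau\|_r\le\varepsilon\le1$, the chain rule gives
$$\|D^r(F\circ\tau)\|\le L^N\varepsilon+C(F,r)\varepsilon^2 .$$
Fix $\varepsilon$ so small that the right-hand side is at most $2L^N\varepsilon$, and apply Theorem 9 to $\varepsilon^{-1}F\circ\tau$. For each closed ball $B$ of radius $\varepsilon$, the set $(F\circ\tau)^{-1}(B)$ is then covered by at most $C_1$ maps $\theta$ with $\|D\theta\|\le1$ and $\|F\circ\tau\circ\theta\|_r\le\varepsilon$.

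After a subdivision into a uniformly bounded number of cubes, we may assume $\|\sigma\|_r\le\varepsilon$. Fix $x\in M$. We apply the preceding statement successively to $\tau=F^i\circ\sigma\circ\theta$ and the ball centred at $F^{i+1}x$. By induction on $j$, the set
$$\{z\in[0,1]^k:\ |F^i\sigma(z)-F^ix|\le\varepsilon\text{ for }1\le i\le j\}$$
is covered by at most $C_1^j$ maps $\theta$ satisfying
$$\|F^j\circ\sigma\circ\theta\|_r\le\varepsilon,\qquad\|D(F^i\circ\sigma\circ\theta)\|\le\varepsilon\quad(0\le i\le j).$$

Take $j=\lfloor m/N\rfloor$. Then $C_1^j\le e^{\delta m/2}$, and $f^t\circ\sigma\circ\theta$ is $L^N$-Lipschitz for all $t\le m$.

By the definition of topological entropy [10, 22], $M$ is covered by at most $Ce^{m(h_{\rm top}(f)+\delta/2)}$ balls $B^m_0(x,\varepsilon)$. Letting $x$ range over their centres, we obtain at most $Ce^{m(h_{\rm top}(f)+\delta)}$ maps $\theta$ whose images cover $[0,1]^k$. Divide the domain of each $\theta$ into at most $C\rho^{-k}$ cubes of diameter at most $\rho L^{-N}$. Their images under $\sigma\circ\theta$ are the required sets. ∎
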